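# ORBITAL MAGNETISM IN THE BALLISTIC REGIME: MIXED DYNAMICS

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the orbital susceptibility of noninteracting electrons in a smooth two-dimensional potential, at temperatures of the order of $\hbar$ over the time of flight. Richter, Ullmo and Jalabert found that it grows as $\hbar^{-3/2}$ for integrable motion and as $\hbar^{-1}$ when the periodic orbits are isolated. We prove that the larger exponent does not require integrability. For an analytic potential, one generic stable orbit enclosing flux makes the typical susceptibility at least $\hbar^{-3/2+o(1)}$, whatever the dynamics in the rest of phase space. We bound the correction to the exponent explicitly, both for a fixed shape and for ensembles with a classical dispersion of shapes. The response comes from orbits whose period diverges slowly as $\hbar\to0$, so that thermal damping does not justify truncating the periodic-orbit sum of a mixed system.

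## I. INTRODUCTION

### A. Historical perspective

Richter, Ullmo and Jalabert [1] related the susceptibility $\chi$ of a clean quantum dot to its classical periodic orbits. For a dot of size $a$, the typical value of $\chi$ in units of the Landau susceptibility $\chi_L$ is $(k_Fa)^{3/2}$ for integrable motion and $k_Fa$ for chaotic motion, where $k_Fa\propto\hbar^{-1}$. The difference is due to the continuous families of periodic orbits of integrable systems. Most potentials, however, have a mixed phase space. For these, Ref. [1] expected the exponent $3/2$ while some families stay sufficiently unperturbed, and left the general problem open.

Other work suggests that this regime is transient. Any given broken family is resolved into isolated orbits as $\hbar\to0$, a crossover described by uniform approximations [2–4]. Combescure and Robert [5] proved an isolated-orbit expansion of the magnetization for arbitrary nondegenerate orbits, stable ones included. They had to remove all periods beyond a fixed cutoff, which they could not send to infinity. For averages over a classical parameter, the scaling theory of bifurcations [6,7] gives a second moment larger than the isolated-orbit value by $\hbar^{-1/2}$. Integrable behavior would require a factor $\hbar^{-1}$.

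We show here that the integrable exponent survives as $\hbar\to0$. Each family is eventually resolved, but another one, closer to a stable orbit, takes its place at a thermal cost smaller than any power of $\hbar$.

Several ingredients have precedents. The amplitude of a resonance of fixed order near a stable orbit is treated in Refs. [2,3]. Action differences of long resonant orbits are known in related settings to be small beyond all orders [8], or exponentially small [9,10]. We also adapt the dephasing of orbits by smooth disorder [11], Mañé's device of selecting an orbit with a potential that vanishes on it [12], and the coherent-state evaluation of traces [13].

### B. Susceptibility of mixed systems

In units $m=e/c=1$ the Hamiltonian is

$$\hat H=\tfrac12(\hat{\mathbf p}-B\mathbf A)^2+V(\mathbf q)+\hbar v(\mathbf q),\qquad \mathbf A=\tfrac12(-q_2,q_1). \tag{1.1}$$

The potential $V$ is smooth, grows quadratically, and has bounded derivatives of order two and higher. The chemical potential $\mu$ is a regular value of $V$. We write $H_0=\mathbf p^2/2+V$ and denote by $\mathcal S$ the area of $\{V<\mu\}$. With spin degeneracy $g_s$,

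$$\Omega=-\frac{g_s}{\beta}\,{\rm Tr}\ln\!\big(1+e^{-\beta(\hat H-\mu)}\big),\qquad \chi=-\frac1{\mathcal S}\frac{\partial^2\Omega}{\partial B^2}\Big|_{B=0},\qquad \chi_L=\frac{g_s}{24\pi}. \tag{1.2}$$

The thermal time $\tau_c=\hbar\beta/\pi$ is fixed as $\hbar\to0$. We put $\Lambda=\ln(1/\hbar)$.

Typical values are defined in Ref. [1] by averaging over variations that are large quantum mechanically and negligible classically. The term $\hbar v$ plays this role here. We take for $v$ a polynomial of fixed degree $n$, with independent coefficients uniform in $[-\Lambda^2,\Lambda^2]$. The nonconstant monomials are cut off smoothly outside a neighborhood of $\{V\le\mu\}$. The constant term shifts the Fermi energy, and the others describe slight differences between samples. A bar denotes the average over $v$.

We assume that the surface $H_0=\mu$ contains a primitive periodic orbit $\gamma$, of period $\tau_0$, with the following properties.

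1. It encloses an area $\mathcal A_0=\oint_\gamma\mathbf A\cdot d\mathbf q\neq0$.
2. It is stable, with multipliers $e^{\pm2\pi i\alpha}$ and $\alpha$ irrational.
3. Its twist $\kappa$, defined in Eq. (3.1), is nonzero.
4. $V$ is analytic near the projection $\Gamma$ of $\gamma$ on the plane.

Nothing is assumed about the other orbits.

**Theorem 1.** *If $n$ is large enough, depending on $V$ and $\gamma$, then for every $\tau_c>0$*

$$\frac{\overline{|\chi|}}{\chi_L}\ \ge\ \hbar^{-3/2}\exp\!\Big[-\big(c_\alpha+o(1)\big)\frac{\tau_0}{\tau_c}\,\frac{\Lambda}{\ln\Lambda}\Big]=\hbar^{-3/2+o(1)}. \tag{1.3}$$

*One may take $c_\alpha=2$ for every irrational $\alpha$, and $c_\alpha=1$ for almost every $\alpha$.*

The root mean square of $\chi$ is at least as large. The correction becomes smaller when the ensemble also has a classical dispersion.

**Theorem 2.** *Let $V_\lambda$ be a smooth family of confining potentials as above, jointly analytic near $\Gamma\times\{0\}$. Suppose that $V_0$ satisfies conditions 1–4 and that $d\alpha/d\lambda\ne0$ at $\lambda=0$. Then, for $n$ large enough, every $\tau_c>0$ and any interval around $\lambda=0$,*

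$$\int d\lambda\ \frac{\overline{\chi^2}}{\chi_L^2}\ \ge\ \hbar^{-3}\exp\!\Big[-\big(4+o(1)\big)\sqrt{\tau_0\Lambda/\tau_c}\,\Big]. \tag{1.4}$$

For comparison, isolated orbits give $\hbar^{-2}$ for this quantity, and the bifurcation scaling of Refs. [6,7] gives $\hbar^{-5/2}$. Both theorems concern the exact susceptibility (1.2), with no cutoff on the periods.

### C. Overview of this work

Section II bounds $\overline{|\chi|}$ from below by a Fourier component of $\chi$. Section III constructs nearly periodic tori around $\gamma$, and Sec. IV shows that one such torus and its time reverse dominate that component. The theorems follow in Sec. V by choosing the order of the resonance. The standard semiclassical estimates that we use are stated in Appendix A, and Appendix B constructs an auxiliary potential.

Throughout, $c$ and $C$ are positive constants independent of $\hbar$. "Negligible" means $O(\hbar^M)$ for arbitrarily large $M$. All times will be $o(\Lambda)$, so that factors $e^{Ct}$ are $\hbar^{-o(1)}$.

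## II. THERMODYNAMIC FORMALISM

### A. Grand canonical properties

The main obstacle to a lower bound is that the orbits we do not know could cancel those we do. We remove them by using the dependence of $\chi$ on $v$.

Let $z_t$ be the trajectory of $H_0$ starting at $z=(\mathbf q,\mathbf p)$. Let $d(z)$ be the distance from $z$ to the union of $\gamma$ and its time reverse. Appendix B provides a polynomial $w$ whose integral $\mathcal W(t,z)=\int_0^tw(\mathbf q_{t'})\,dt'$ satisfies, on the surface $H_0=\mu$,

$$c\!\int_0^t\! d(z_{t'})^2dt'-C|z_t-z|\ \le\ \mathcal W(t,z)\ \le\ C\!\int_0^t\! d(z_{t'})^2dt'+C|z_t-z|. \tag{2.1}$$

Thus a closed trajectory with small $\mathcal W$ must stay near $\gamma$ or its reverse. We take $n\ge\deg w$.

Choose an even cutoff $k(x)$, equal to one for $|x|\le1/2$ and to zero for $|x|\ge1$. We take it in the Gevrey class $3/2$, so that its Fourier transform is $O(e^{-c|y|^{2/3}})$. For a large integer $r=o(\Lambda)$ and a small constant $\eta$, define $\rho$ and $\phi$ by

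$$\int\rho(x)e^{itx}dx=\hat\rho(t)\equiv k\Big(\frac{2(t-r\tau_0)}{\tau_0}\Big),\qquad \int\phi(s)e^{-is\mathcal W}ds=k(\mathcal W/\eta).$$

The Fourier component that we shall compute is

$$X(v)=\iint\frac{\chi[v+sw-x]}{\chi_L}\,\rho(x)\phi(s)\,dx\,ds . \tag{2.2}$$

The susceptibility is bounded by a polynomial in $\hbar^{-1}$, $|x|$ and $|s|$ (Appendix A). The region outside $|x|,|s|\le c\Lambda^2$ is therefore negligible. If the coefficients of $v$ are at most $\Lambda^2/2$ in modulus and $c$ is small, $v+sw-x$ belongs to our ensemble. Integrating over these $v$ gives

$$\overline{|\chi|}/\chi_L\ \ge\ c\,\Lambda^{-4}\inf_v|X(v)|-O(\hbar^M). \tag{2.3}$$

The derivative of the Fermi function is $-(2\pi\hbar)^{-1}\int R_T(t)e^{-itE/\hbar}dt$, where

$$R_T(t)=\frac{t/\tau_c}{\sinh(t/\tau_c)}.$$

Integrating twice in energy, and using that $\hat\rho$ vanishes near $t=0$, we obtain the exact relation

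$$\int\Omega(\mu+\hbar x)\rho(x)\,dx=\frac{g_s\hbar}{2\pi}\,{\rm Tr}\!\int dt\,\frac{\hat\rho(t)R_T(t)}{t^2}\,e^{-it(\hat H-\mu)/\hbar}. \tag{2.4}$$

With negligible error we may insert in this trace a smooth energy cutoff $f(\hat H)$ equal to one near $\mu$.

Put $B=\hbar b$. The field, $v$ and $sw$ are then small perturbations of $\hat H_0$. They attach to each trajectory the phase $b\mathcal A-\mathcal V-s\mathcal W$, where $\mathcal A(t,z)=\int\mathbf A\cdot d\mathbf q$ and $\mathcal V(t,z)=\int v\,dt'$. We insert the corresponding expansion (A2), differentiate twice in $b$, and integrate over $s$. Up to a negligible error,

$$X=\frac{12}{\mathcal S\hbar}\int dt\int\frac{dz}{(2\pi\hbar)^2}\,a(t,z)\,e^{i\mu t/\hbar}\langle z|U(t)|z\rangle . \tag{2.5}$$

Here $U(t)=e^{-it\hat H_0/\hbar}$, the $|z\rangle$ are Gaussian coherent states, and

$$a(t,z)=\frac{\hat\rho(t)R_T(t)}{t^2}\Big[f(H_0)\,k(\mathcal W/\eta)\,\mathcal A^2e^{-i\mathcal V}+O(\hbar^{1-o(1)})\Big]. \tag{2.6}$$

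All derivatives of $a$ are $\hbar^{-o(1)}$. The corrections in (A2) are polynomials in $s$, so they produce only derivatives of $k$. Hence $a$ vanishes for $|\mathcal W|>\eta$ *at every order in $\hbar$*.

### B. Canonical ensemble

For an isolated dot, Ref. [1] uses the Legendre transform $F=\Omega+\mu N$. Since $\Omega$ is even in $B$, the zero-field susceptibility derived from $F$ equals (1.2) evaluated at $\mu(N)$. The Weyl law with remainder $O(\hbar^{-1})$ [14] gives $c\hbar^{-2}\le\partial N/\partial\mu\le C\hbar^{-2}$ at our temperatures. Averages of $|\chi|$ over $N$ and over $\mu$ are thus comparable. Both theorems therefore hold for $F$, with the constant term of $v$ replaced by a continuous average over $N$ in a window of width $C\Lambda^2/\hbar$ around its Weyl value.

## III. RESONANT TORI AROUND A STABLE ORBIT

### A. Normal form

Fix $0<\epsilon<1/4$ and an integer $N_0\ge20/\epsilon$. Let $P$ be the Poincaré map of $\gamma$ at energy $\mu$. By Birkhoff's theorem [15] there are analytic canonical coordinates on the section such that, with $y_\pm=\sqrt{2I}\,e^{\pm i\theta}$,

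$$P:\ y_\pm\mapsto y_\pm e^{\pm2\pi i\nu(I)}+O(|y|^{N_0}),\qquad \nu(I)=\alpha+\kappa I+\cdots, \tag{3.1}$$

where $\nu$ is a polynomial.

We consider coprime integers $p,r$ depending on $\hbar$, and the small positive solution $I_*$ of $\nu(I_*)=p/r$. We require

$$\Lambda^{1/3}\le r=o(\Lambda),\qquad \hbar^{o(1)}\le I_*\le\frac{\eta_1}{r},\qquad I_*^{(1/2-\epsilon)r}\le\hbar^{1+\epsilon}. \tag{3.2}$$

The constant $\eta_1\le1$ will be fixed in Sec. III C.

For real points with $I\le C/r$ and for $|j|\le2r$, iteration of (3.1) gives

$$P^j(\theta,I)=\big(\theta+2\pi j\nu(I),\,I\big)+O(I^{10}), \tag{3.3}$$

with the same error for first derivatives. Indeed $N_0>80$, and the accumulation of errors costs only a few powers of $r\le C/I$.

The time needed for these $j$ turns is

$$T_j=j\tau_0+O\big(\sqrt I+|j|I\big). \tag{3.4}$$

To see this, expand the return time at $y=0$. Since $DP(0)$ has no eigenvalue one, the linear term can be written as $\ell(Py)-\ell(y)+O(I)$ with $\ell$ linear, and its sum telescopes.

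### B. A nearly periodic torus

Let $\omega=2\pi p/r$. We look for a curve $K(\theta)=(\theta+u_1(\theta),\,I_*+u_2(\theta))$ and a function $g$ such that

$$P(K(\theta))=K(\theta+\omega)+(0,g(\theta)). \tag{3.5}$$

We use a Lyapunov–Schmidt reduction, in which $g$ collects the resonant harmonics. Because the curve is small, it can be continued to a wide complex strip.

Define $\sigma$ by $e^{-\sigma}=I_*^{1/2-\epsilon}$. For $|{\rm Im}\,\theta|\le\sigma+2$ and $|I-I_*|\le I_*/2$ we have $cI_*^{1-\epsilon}\le|y_\pm|\le CI_*^{\epsilon}$. On this domain (3.1) becomes

$$P(\theta,I)=\big(\theta+2\pi\nu(I)+f_1,\ I+f_2\big),\qquad f_1,f_2=O(I_*^{19}).$$

By Cauchy's estimates, the first derivatives of $f_1,f_2$ are $O(I_*^{18})$ for $|{\rm Im}\,\theta|\le\sigma+1$ and $|I-I_*|\le I_*/4$.

Introduce the operators

$$\Delta u(\theta)=u(\theta+\omega)-u(\theta),\qquad \Pi u(\theta)=\frac1r\sum_{j=0}^{r-1}u(\theta+j\omega).$$

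Since $p$ and $r$ are coprime, $\Pi$ projects on the harmonics divisible by $r$. On functions with $\Pi u=0$, the inverse of $\Delta$ is $r^{-1}\sum_{j=0}^{r-1}j\,u(\theta+j\omega)$. Thus $\mathcal L=\Delta^{-1}(1-\Pi)$ has norm at most $r$ on bounded functions in any strip.

Write $2\pi\nu(I_*+u_2)=\omega+\kappa_*u_2+f_3$, where $\kappa_*=2\pi\nu'(I_*)$ and $f_3=O(u_2^2)$. Equation (3.5) reads

$$\Delta u_1=\kappa_*u_2+f_1+f_3,\qquad \Delta u_2=f_2-g,$$

with $f_1,f_2$ evaluated on $K$. It holds if $g=\Pi f_2$ and

$$u_2=\mathcal Lf_2-\kappa_*^{-1}\Pi(f_1+f_3),\qquad u_1=\mathcal L\big(\kappa_*\mathcal Lf_2+f_1+f_3\big). \tag{3.6}$$

Consider periodic functions $u_1,u_2$ that are real on the real axis, analytic for $|{\rm Im}\,\theta|<\sigma$, and bounded there by $I_*^{10}$. As $r\le1/I_*$, the right-hand sides of (3.6) are $O(I_*^{17})$ on this set and have Lipschitz constant $O(I_*^{8})$. The contraction principle gives a solution.

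The curves $K$ and $P\circ K$ enclose the same area, so that

$$\int_0^{2\pi}g(\theta)\,[1+u_1'(\theta+\omega)]\,d\theta=0 .$$

Since $\Pi g=g$ and $\Pi u_1=0$, the mean of $g$ vanishes. Its lowest possible harmonic is therefore $r$, and it is bounded in a strip of half-width $\sigma$. On the real axis this implies

$$|g|+|g'|\le Cr\,e^{-\sigma r}=Cr\,I_*^{(1/2-\epsilon)r}. \tag{3.7}$$

Iterating (3.5) up to $r$ times amplifies errors by at most $C^r$ and powers of $1/I_*$. By (3.2),

$$P^jK(\theta)=K(\theta+j\omega)+O(\hbar^{1+\epsilon-o(1)}),\qquad 0\le j\le r, \tag{3.8}$$

together with the first derivative in $\theta$. We call $\mathcal T$ the surface swept out by $K$ during one turn. Its points $z_0(t_0,\theta)$ are labeled by $\theta$ and by the time $t_0$ elapsed since crossing the section.

The sum of a function $G$ over $r$ successive crossings equals $r\Pi(G\circ K)$, up to the error in (3.8). If $G$ is analytic, the argument leading to (3.7) shows that this sum is constant to within $O(\hbar^{1+\epsilon/2})$, as is its derivative. This applies to the return time and to the action. There are thus constants $T$ and $S$ such that, for all $z_0\in\mathcal T$,

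$$(z_0)_T=z_0+O(\hbar^{1+\epsilon/2}),\qquad \int_0^T\mathbf p\cdot\dot{\mathbf q}\,dt=S+O(\hbar^{1+\epsilon/2}). \tag{3.9}$$

The first relation may be differentiated once along $\mathcal T$.

For the phase $\mathcal V$, smoothness suffices. The nonzero harmonics divisible by $r$ contribute $O(\Lambda^2r^{-M})$ for every $M$, so $\mathcal V(T,z_0)$ is constant on $\mathcal T$ up to $o(1)$. Finally, $\mathcal A(T,z_0)=r\mathcal A_0(1+o(1))$, since $\mathcal T$ approaches $\gamma$.

### C. Recurrent trajectories

We now locate the trajectories of energy $\mu$ that satisfy

$$|t-r\tau_0|\le\tau_0/2,\qquad|\mathcal W(t,z)|\le2\eta,\qquad|z_t-z|\le\hbar^{1/2-\delta-o(1)}, \tag{3.10}$$

where $\delta>0$ is small.

By (2.1), such a trajectory has $d^2\le C\eta/r$ at some time. Up to time reversal it is then near $\gamma$, and (3.3) shows that $I\le C\eta/r$ throughout. If $\eta$ is small, Eq. (3.4) forces it to make exactly $r$ turns.

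Let $\Theta(\theta,I)$ be the advance of $\theta$ under $P^r$, minus $2\pi p$. For small $\eta$ and $\eta_1$, Eq. (3.3) gives $|\Theta|\le1$ and

$$\partial_I\Theta=2\pi\kappa r\,(1+o(1)). \tag{3.11}$$

Write $K$ as a graph $I=I_K(\theta)$. By (3.8), $\Theta=O(\hbar)$ on it, so that

$$|P^ry-y|\ge c\sqrt I\,|I-I_K(\theta)|-O(\hbar).$$

Consider separately $I\ge I_*/2$ and $I<I_*/2$, recalling that $I_*\ge\hbar^{o(1)}$. In the first case $z$ lies within $\hbar^{1/2-2\delta}$ of $\mathcal T$, and in the second within that distance of $\gamma$. In each case $t$ is equally close to the corresponding period, $T$ or $r\tau_0$.

On $\mathcal T$ itself, Eqs. (2.1) and (3.4) give $|\mathcal W|+|T-r\tau_0|\le C\eta_1+o(1)$. We fix $\eta_1$ so small that the cutoffs $\hat\rho$ and $k$ in (2.6) equal one there.

## IV. CONTRIBUTION OF A RESONANCE TO THE SUSCEPTIBILITY

### A. Elimination of the other orbits

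Fix $\delta$ much smaller than $\epsilon$. The time integral in (2.5) restricts $\hat H_0-\mu$ to a range $\hbar^{1-o(1)}$, with rapidly decreasing tails. On the other hand, $\langle z|(\hat H_0-H_0(z))^{2M}|z\rangle=O(\hbar^M)$. The points with $|H_0(z)-\mu|>\hbar^{1/2-\delta}$ therefore give a negligible contribution.

For the remaining points, the overlap $\langle z|U(t)|z\rangle$ is negligible unless $|z_t-z|\le\hbar^{1/2-\delta}$ (Appendix A). Moving $z$ to the nearest point of energy $\mu$, and using the support of $a$, we arrive at (3.10). Only the neighborhoods of $\gamma$, of $\mathcal T$ and of their time reverses are left.

The neighborhood of $\gamma$ is narrow in four directions: time, energy and the two coordinates of the section. Its volume is $O(\hbar^{2-C\delta})$, so it contributes $O(\hbar^{-C\delta})$ to the integral in (2.5). The torus will contribute $\hbar^{-1/2+o(1)}$.

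### B. The torus contribution

At $z_0\in\mathcal T$, complete the tangent vectors $\partial z_0/\partial t_0$ and $\partial z_0/\partial\theta$ to a symplectic basis. Let $(\varphi_1,\varphi_2,J_1,J_2)$ be the associated linear coordinates, so that $J_1$ is the differential of $H_0$. The basis can be chosen continuously in $z_0$, with norms $\hbar^{-o(1)}$.

By (3.9), the stability matrix at time $T$ fixes both tangent vectors up to $O(\hbar)$. Being symplectic, it is within $\hbar^{1-o(1)}$ of a shear

$$(\varphi,J)\mapsto(\varphi+QJ,\,J),\qquad Q=Q^{\sf T}.$$

Restricting to $J_1=0$ and using (3.11) gives $Q_{22}=2\pi\kappa r(1+o(1))$. The metaplectic operator of this shear is $\pm\exp(-\tfrac i2\hat J\cdot Q\hat J)$. The sign selected by the linearized flow depends continuously on $z_0$, so it is the same on all of $\mathcal T$.

Write $z=z_0+\sqrt\hbar\,\zeta$ and $t=T+\sqrt\hbar\,t'$, where $|\zeta|,|t'|\le\hbar^{-C\delta}$. We regard $|z\rangle$ as a wave packet centered at $z_0$, with a Gaussian profile displaced by $\zeta$. During the time $T$ it evolves according to (A1) and (3.9). During the remaining time we may replace $\hat H_0-\mu$ by its linear part $\sqrt\hbar\,\hat J_1$, with an error $O(\hbar^{1/2-C\delta})$.

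The operators $\hat J_1$ and $\hat J_2$ commute. Their joint distribution in the displaced profile is $\mathcal G(J'-J)$, where $\mathcal G$ is a normalized Gaussian and $J=J(\zeta)$. Therefore

$$e^{i\mu t/\hbar}\langle z|U(t)|z\rangle=\pm e^{iS/\hbar}\!\int d^2J'\,\mathcal G(J'-J)\,e^{-it'J_1'-\frac i2J'\cdot QJ'}+O(\hbar^{\epsilon/2}). \tag{4.1}$$

The measure is $dt\,dz=\hbar^{3/2}\,dt'\,d^2J\,dt_0\,d\theta$, with relative error $O(\hbar^{1/2-C\delta})$. Replacing $a(t,z)$ by $a(T,z_0)$ makes an error of the same order. The domain of $(t',J)$ has volume $\hbar^{-C\delta}$. Since $\delta\ll\epsilon$, all these errors remain small by a power of $\hbar$ after integration.

The explicit term in (4.1) is a Gaussian in $(t',J)$. At fixed $J_1$ it decays in $t'$ and $J_2$, because $Q_{22}\ne0$. After integration over $t'$ it decays in $J_1$ as well. The widths are $\hbar^{-o(1)}$, so the integrals may be extended to infinity. The integral over $t'$ sets $J_1'=0$, and that over $J$ removes $\mathcal G$, leaving

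$$2\pi\int dJ_2'\,e^{-iQ_{22}J_2'^2/2}=2\pi\Big(\frac{2\pi}{iQ_{22}}\Big)^{1/2}.$$

By Sec. III B, $a(T,z_0)$ equals $R_T(T)(\mathcal A_0/\tau_0)^2(1+o(1))$ times a constant phase. Also $\int dt_0\,d\theta=2\pi\tau_0(1+o(1))$. The contribution of $\mathcal T$ to the integral in (2.5) thus has modulus

$$\frac{\tau_0}{\sqrt{\hbar|\kappa|r}}\,R_T(T)\Big(\frac{\mathcal A_0}{\tau_0}\Big)^2(1+o(1)).$$

The first factor is the Berry–Tabor amplitude [16] that an exactly periodic torus would have.

The reversed torus adds in phase. Indeed $\hat H_0$ is real, so $\langle z|U(t)|z\rangle$ is unchanged under $\mathbf p\to-\mathbf p$, and $\mathcal A^2$ and $\mathcal V$ do not depend on the direction in which a closed path is traversed. We obtain, uniformly in $v$,

$$|X(v)|=\frac{24\,\mathcal A_0^2}{\mathcal S\,\tau_0}\,\frac{R_T(T)}{\sqrt{|\kappa|r}}\ \hbar^{-3/2}\,(1+o(1)). \tag{4.2}$$

Together with (2.3), this proves that *every resonance satisfying (3.2) gives*

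$$\overline{|\chi|}/\chi_L\ \ge\ c\,\Lambda^{-4}\,\hbar^{-3/2}\,e^{-r\tau_0/\tau_c}. \tag{4.3}$$

## V. THE SUSCEPTIBILITY: FIXED SHAPES VS. WIDE ENSEMBLES

### A. Fixed shape

To prove Theorem 1 we need a resonance of low order satisfying (3.2). Note that $I_*=(p/r-\alpha)\kappa^{-1}(1+o(1))$.

For any irrational $\alpha$, the numbers $r\alpha$ with $r$ prime are equidistributed modulo one [17]. Together with the prime number theorem, this shows that for large $R$ the interval $[R,(1+\epsilon)R]$ contains a prime $r$ with

$$\eta_1/4\le(p-r\alpha)/\kappa\le\eta_1/2$$

for some integer $p$. This $p$ is coprime to $r$, since $p/r\to\alpha$. Then $I_*$ is of order $1/r$, and (3.2) holds for $R=(2+C\epsilon)\Lambda/\ln\Lambda$. As $\epsilon$ is arbitrary, Eq. (4.3) gives (1.3) with $c_\alpha=2$.

For almost every $\alpha$, the convergents $p_j/r_j$ of its continued fraction satisfy $r_{j+1}=r_j^{1+o(1)}$. The errors $p_j-r_j\alpha$ alternate in sign, and their moduli lie between $1/(2r_{j+1})$ and $1/r_{j+1}$. Take the largest $j$ for which the error has the sign of $\kappa$ and $r_{j+1}\le R^{1-\epsilon}$. Both $r_j$ and $r_{j+1}$ are then $R^{1-\epsilon+o(1)}$. Set

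$$(p,r)=m\,(p_j,r_j)+(p_{j+1},r_{j+1}),\qquad m=\lceil R/r_j\rceil .$$

This pair is coprime, because its determinant with $(p_j,r_j)$ is $\pm1$. Moreover $r=R(1+o(1))$, the error $p-r\alpha$ has the sign of $\kappa$, and $I_*=R^{-2+2\epsilon+o(1)}$. Now (3.2) holds for $R=(1+C\epsilon)\Lambda/\ln\Lambda$. This gives $c_\alpha=1$ and completes the proof of Theorem 1.

### B. Classical dispersion of shapes

Given $\epsilon$, restrict $\lambda$ to a small interval around zero. We choose it so that the normal form of order $N_0$ and the bound (2.1) hold uniformly, $d\alpha/d\lambda\ne0$, and the period is at most $(1+\epsilon)\tau_0$. The estimate (4.3) is then uniform in $\lambda$.

Take a prime $r=(1+o(1))\sqrt{\Lambda\tau_c/\tau_0}$ and the integer $p$ closest to $r\alpha(0)$. Define $I_0$ by $I_0^{(1/2-\epsilon)r}=\hbar^{1+\epsilon}$. The values of $\lambda$ for which $I_0/2\le I_*\le I_0$ have measure at least $cI_0$, and all of them satisfy (3.2). Using $\overline{\chi^2}\ge\overline{|\chi|}^{\,2}$ we find

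$$\int d\lambda\,\frac{\overline{\chi^2}}{\chi_L^2}\ge c\,\Lambda^{-8}\hbar^{-3}\exp\!\Big[-(1+C\epsilon)\Big(\frac{2\Lambda}{r}+\frac{2r\tau_0}{\tau_c}\Big)\Big].$$

Our choice of $r$ makes the two terms in the exponent asymptotically equal, which proves Theorem 2.

The difference with Refs. [6,7] lies in the range of parameters that contribute. Their scaling argument assigns a width $\hbar^{1/2}$ to such a bifurcation. The emitted torus keeps its amplitude over the much wider range $I_0\approx\hbar^{2/r}$.

### C. Average susceptibility and billiards

The statements of this subsection use the approximations of Ref. [1] and are not proved.

The signed average at fixed particle number is obtained there from $\Delta F^{(2)}=(N^{\rm osc})^2/2\bar D$, with $\bar D=g_s\mathcal S/2\pi\hbar^2$. Our pair of tori contributes to $N^{\rm osc}$ an oscillation of amplitude

$$\frac{2g_sR_T(T)}{\pi r^{3/2}\sqrt{\hbar|\kappa|}}\,\cos\frac{r\mathcal A_0B}{\hbar}.$$

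It therefore adds to the canonical average the paramagnetic term

$$\frac{\chi_{\rm av}}{\chi_L}=\frac{96}{\hbar|\kappa|r}\Big(\frac{\mathcal A_0}{\mathcal S}\Big)^2R_T^2(T). \tag{5.1}$$

In the diagonal approximation all other orbits contribute with the same sign, so the average is at least $\hbar^{-1+o(1)}$.

Section III B uses only an analytic Poincaré map, and so applies to a stable orbit of an analytic billiard. We expect the same laws there, with $k_Fa$ in place of $\hbar^{-1}$. Our quantum estimates do not cover hard walls.

## VI. CONCLUSION

The classification of Ref. [1] acquires a third line.

| Dynamics | Typical $\chi/\chi_L$ | Canonical average |
|---|---|---|
| Chaotic [1] | $\hbar^{-1}$ | $\hbar^{0}$ |
| Integrable [1] | $\hbar^{-3/2}$ | $\hbar^{-1}$ |
| Mixed, under conditions 1–4 | $\ge\hbar^{-3/2+o(1)}$ (proved) | $\ge\hbar^{-1+o(1)}$ (diagonal approximation) |

Integrable systems can satisfy our hypotheses, so the result of Ref. [1] leaves no room for a general lower bound with a larger exponent. We have not proved an upper bound for mixed systems, nor that the subleading factors are optimal.

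At fixed $\hbar$, temperature suppresses long orbits exponentially. Near a stable orbit, however, the breaking (3.7) of the resonant tori decreases faster than exponentially with their period. For this reason the cutoff of Ref. [5] cannot be removed uniformly in $\hbar$, even when every periodic orbit is nondegenerate.

The asymptotic regime is approached slowly. The bound (1.3) exceeds the isolated-orbit scale roughly when $\ln\Lambda>2c_\alpha\tau_0/\tau_c$, so in realistic dots it matters when $\tau_c$ is several periods. In the semiclassical limit, a susceptibility exponent $3/2$ cannot by itself distinguish an integrable dot from a mostly chaotic one with a single stable island.

## APPENDIX A: SEMICLASSICAL ESTIMATES

We use three standard results.

*Functional calculus* [14]. For $f\in C_c^\infty$, the operator $f(\hat H)$ has a complete symbol expansion with leading term $f(H_0)$, and its trace norm is $O(\hbar^{-2})$.

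*Egorov's theorem* [18]. For a compactly supported symbol $F$, the operator $U(-t)\hat FU(t)$ has a symbol expansion in powers of $\hbar$ with leading term $F(z_t)$. Each coefficient and each of its derivatives is bounded by $Ce^{C|t|}$. The remainder after $M$ terms has norm $O(\hbar^Me^{C_M|t|})$.

*Propagation of wave packets* [19]. Let $[z,\psi]$ be the Weyl translate by $z$ of $\hbar^{-1/2}\psi(\mathbf q/\sqrt\hbar)$. Then

$$U(t)[z,\psi]=e^{i\Sigma/\hbar}[z_t,\hat M_t\psi]+O\big(\hbar^{1/2}e^{C|t|}\|\psi\|_3\big), \tag{A1}$$

where $\Sigma=\int\mathbf p\cdot d\mathbf q-H_0t-\tfrac12(\mathbf p_t\cdot\mathbf q_t-\mathbf p\cdot\mathbf q)$. The operator $\hat M_t$ is the metaplectic lift of the linearized flow, and $\|\psi\|_3$ bounds the $L^2$ norms of all monomials of degree at most three in position and momentum applied to $\psi$. Equation (A1) is Duhamel's formula with the cubic Taylor remainder of $V$.

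For Gaussian $\psi$ the expansion continues to all orders, with polynomial multiples of a Gaussian and remainders $O(\hbar^{M/2}e^{C_M|t|})$. In particular, for $t=o(\Lambda)$, the overlap $\langle z|U(t)|z\rangle$ is negligible when $|z_t-z|>\hbar^{1/2-\delta}$.

We apply these results to

$$\hat H=\hat H_0+\hbar\hat Y,\qquad Y=v+sw-b\,\mathbf A\cdot\mathbf p+\tfrac12\hbar b^2\mathbf A^2,$$

with $|b|\le1$ and $|s|\le\Lambda^2$. The operator $W(t)=U(-t)e^{-it\hat H/\hbar}f(\hat H)$ satisfies $i\dot W=U(-t)\hat YU(t)W$.

Inserting the Egorov expansion gives transport equations for its symbol. At leading order their solution is $f(H_0)e^{i(b\mathcal A-\mathcal V-s\mathcal W)}$. Each further order involves finitely many derivatives of this expression and integrations in time. The conversion from Weyl symbols to coherent-state symbols also involves only derivatives at each order. Consequently

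$${\rm Tr}\big[e^{-it\hat H/\hbar}f(\hat H)\big]=\int\frac{dz}{(2\pi\hbar)^2}\,e^{i(b\mathcal A-\mathcal V-s\mathcal W)}\sum_{j<M}\hbar^jc_j\,\langle z|U(t)|z\rangle+O(\hbar^{M-C}). \tag{A2}$$

Here $c_0=f(H_0)$. Each $c_j$ is a polynomial in $b$ and $s$, whose coefficients are supported in the support of $f(H_0)$ and are $\hbar^{-o(1)}$ together with their derivatives. The remainder follows from Duhamel's formula, unitarity, and the trace-norm bound for a slightly wider energy cutoff.

Finally, $\mathbf A\cdot\hat{\mathbf p}$ and $\mathbf A^2$ are relatively bounded with respect to $\hat H$, because the confinement is quadratic. The resolvent representation then bounds $\chi$, and the first three $b$-derivatives of the traces above, by fixed powers of $\hbar^{-1}$, $1+|x|$ and $1+|s|$. An error that is $O(\hbar^M)$ for $|b|\le1$ and has such a third derivative has, by interpolation, a second derivative $O(\hbar^{M/3-C})$. Since $M$ is arbitrary, the differentiation leading to (2.5) is justified.

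## APPENDIX B: CONSTRUCTION OF THE POLYNOMIAL $w$

A periodic orbit passing through a point of zero velocity retraces itself and encloses no area. Since $\mathcal A_0\ne0$, the curve $\Gamma$ is a regular analytic curve, with finitely many multiple points. Choose a smooth $w_0\ge0$ that vanishes exactly on $\Gamma$ and has nonzero Hessian along some arc of it. Let $\tilde w_0(z)$ be its average along the trajectory from $z$ over a time $2\tau_0$.

If $H_0(z)=\mu$ and $\tilde w_0(z)=0$, the trajectory runs along $\Gamma$. Its speed is fixed by the energy, so it is $\gamma$ or its reverse.

On these two orbits, the Hessian of $\tilde w_0$ is the time average of the Hessian of $w_0$ on the linearized motion. It vanishes on a given variation only if the displacement normal to $\Gamma$ vanishes along an arc. At fixed energy this displacement obeys a homogeneous linear equation of second order, so the variation is then along the flow. By compactness,

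$$c\,d^2\le\tilde w_0\le C\,d^2\qquad\text{on }H_0=\mu. \tag{B1}$$

Now let $w_1$ be a polynomial that is $C^2$-close to $w_0$ near $\{V\le\mu\}$. Its running average $\tilde w_1$ differs from $w_1$ by the time derivative of a smooth function. The difference $F=\tilde w_1-\tilde w_0$ is $C^2$-small and has the same mean $\bar F$ on $\gamma$ and on its reverse.

Near each of the two orbits, use coordinates $(t_0,y)$ along and across it. We solve $\dot G=F-\bar F$ through first order in $y$, with $G=G_0(t_0)+G_1(t_0)\cdot y$. The equation for $G_0$ has a periodic solution because the mean has been subtracted. That for $G_1$ has one because $DP(0)$ has no eigenvalue one. Cutting $G$ off away from the orbits gives

$$|F-\bar F-\dot G|\le C\|F\|_{C^2}\,d^2$$

on the whole energy surface.

For $\|F\|_{C^2}$ small, this error is dominated by (B1). The polynomial $w=w_1-\bar F$ is then the sum of a function comparable to $d^2$ and a total time derivative. Integration along a trajectory gives (2.1).

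The argument used only that $\tilde w_1$ is $C^2$-close to a function comparable to $d^2$. This persists for $V_\lambda$ with small $\lambda$, as one sees by transporting $\tilde w_0$ with a diffeomorphism close to the identity that matches the energy surfaces and the two orbits. Hence (2.1) is uniform in $\lambda$, with only the constant $\bar F$ changing.
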